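\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sD}{\mathsf D}
\newcommand{\db}{\bar\partial}
\newcommand{\ntlim}{\overset{\angle}{\lim_{k\to\infty}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A $\db$ construction for the defocusing NLS equation]
{A $\db$ construction of solutions of the defocusing nonlinear Schr\"odinger
equation with asymptotically time-periodic boundary values}
\author{Claude}
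\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fromm's theorem on solutions of the defocusing nonlinear
Schr\"odinger equation that approach a plane wave near the boundary of the quarter
plane. The solution of the Riemann--Hilbert problem is written as a product of two
explicit matrices and a correction, which solves one integral equation with a small
kernel. Existence and the two-term asymptotics both follow from a single estimate of
this kernel. No analytic approximation, contour deformation or local matching is needed.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q55, 41A60, 35Q15.}

\noindent{\small{\sc Keywords}: Defocusing NLS equation, half-line, Riemann--Hilbert
problem, $\db$ problem, long time asymptotics.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fokas' unified transform \cite{Fokas} turns an integrable equation on the half-line into
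a Riemann--Hilbert (RH) problem, whose behaviour for large time can then be found by the
method of Deift and Zhou \cite{DZ93}. When the boundary values do not decay, the RH
problem acquires a branch cut, and the endpoints of the cut account for much of the work.

We are concerned with solutions of the defocusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_t+u_{xx}-2|u|^2u=0,\qquad x\ge0,
\end{equation}
such that
\begin{equation}\label{bv}
u(0,t)\sim\alpha e^{i\omega t},\qquad u_x(0,t)\sim ce^{i\omega t},\qquad t\to\infty.
\end{equation}
The focusing analogue was analysed by Boutet de Monvel, Its and Kotlyarov \cite{BIK}.
For \eqref{nls}, Lenells \cite{L15} showed that $(\alpha,\omega,c)$ must lie in one of
five families, one of which is
\begin{equation}\label{family}
\alpha>0,\qquad \omega<-3\alpha^2,\qquad c=i\alpha\sqrt{-2\alpha^2-\omega}.
\end{equation}
For every triple \eqref{family}, Fromm \cite{Fromm} constructed solutions satisfying
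\eqref{bv} in a sector adjacent to the $t$-axis, and found two terms of the asymptotics
of $u$ and $u_x$. His proof splits three spectral functions into analytic parts and
remainders; one of these functions is unbounded at the branch points. It then deforms the
contour, matches a local solution on a circle, and solves a small norm RH problem. Fromm,
Lenells and Quirchmayr \cite{FLQ} extended these analytic approximations to step-like data
on the line, and they are still in use in the recent paper \cite{FWZ}.

The purpose of this paper is to prove Fromm's theorem, under his hypotheses and with his
error term, without these steps. Two formulas in his statement have to be corrected; see
Remark \ref{corrections}. We obtain the solution of the RH problem, up to a constant left
factor, as a product
\[
F\,P\,M .
\]
Here $M$ is explicit and has exactly the required jumps, but is not analytic. The factor
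$P$ is explicit, has no jumps, and cancels the main part of $\db M$. The factor $F$
removes what is left. Three observations keep the argument short.
\begin{enumerate}[(1)]
\item The unbounded spectral function is a Lipschitz function divided by the square root
$X$ defining the cut (Lemma \ref{plemma}). It can therefore be extended off the real
axis by a one-line formula.
\item The behaviour of the scalar factor $D$ at the branch points can be read off from the
Schwarz formula for $(\ln X)/X$ (Lemma \ref{Dlemma}). No singular integral has to be
expanded.
\item Since $P$ multiplies $M$ from the left, it does not disturb the jump across the cut
and can be used in the whole plane. The usual matching is replaced by the subtraction of
two $\db$ coefficients (Lemma \ref{Wlemma}).
\end{enumerate}
We also include the proof that $u$ satisfies \eqref{nls}, which is omitted in
\cite{Fromm}. Only the four classical facts listed at the end of Section \ref{notation}
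are quoted.

Several ingredients are borrowed. The functions $g$, $r_2$, $D$, $N$ below, and the
factorizations they produce, are those of \cite{Fromm}, where $g$ is modelled on
\cite{BIK}. Nonanalytic extensions with angular cutoffs are due to McLaughlin and Miller
\cite{MM} and, for NLS, to Dieng, McLaughlin and Miller \cite{DMM}. They were used for a
nonzero background by Cuccagna and Jenkins \cite{CJ}, and are mentioned as an option in
\cite{FLQ}. The parabolic cylinder model goes back to Its \cite{Its}. The dressing argument
is that of Zakharov and Shabat \cite{ZS}; for the removal of a rational tail which
prepares for it, compare \cite{L16}.

\section{Notation}\label{notation}

We parametrize \eqref{family} by $\alpha>0$ and $\beta>\alpha/2$, with
$\omega=-2\alpha^2-4\beta^2$ and $c=2i\alpha\beta$. Put $E_1=-\beta-\alpha$ and
$E_2=-\beta+\alpha$; we call $(E_1,E_2)$ the cut. On $\C\setminus[E_1,E_2]$ let
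\[
X(k)=\sqrt{(k-E_1)(k-E_2)},\quad \Delta(k)=\Big(\frac{k-E_2}{k-E_1}\Big)^{1/4},\quad
\Omega(k)=2(k-\beta)X(k),
\]
where $X\sim k$ and $\Delta\to1$ at infinity. Throughout, $k=\xi+i\eta$,
$\theta=kx+2k^2t$ and $\zeta=x/t$. For $0\le\zeta<4\beta-2\alpha$ set
\begin{gather*}
g(k)=(2k-2\beta+\zeta)X(k),\\
k_0=k_0(\zeta)=-\frac{4\beta+\zeta}8+\sqrt{\frac{\alpha^2}2+\Big(\frac{4\beta-\zeta}8\Big)^2},
\qquad \kappa_+=k_0(0).
\end{gather*}

Let $D_1$ and $D_2$ be the parts of the upper half-plane $\C_+$ where $\im\Omega>0$ and
$\im\Omega<0$, respectively, and let $D_4$ and $D_3$ be their mirror images in $\R$. The
contour $\Gamma$ consists of $\R$, oriented to the right, and of the arcs
$\bar D_1\cap\bar D_2$ and $\bar D_3\cap\bar D_4$, oriented away from $\kappa_+$.
Subscripts $+$ and $-$ indicate boundary values from the left and right. Given functions
$r_1$, $h$ and $r=r_1+h$, we put $v_0(q)=\mat{1-|q|^2}{\bar q}{-q}{1}$ and define the jump
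matrix $v$ by
\begin{equation}\label{v}
e^{i\theta\sigma_3}\,v\,e^{-i\theta\sigma_3}=
\begin{cases}
v_0(r(k)),&k<\kappa_+,\\
v_0(r_1(k)),&k>\kappa_+,\\
\mat10{-h(k)}1,&k\in\bar D_1\cap\bar D_2,\\[3mm]
\mat1{\overline{h(\bar k)}}01,&k\in\bar D_3\cap\bar D_4.
\end{cases}
\end{equation}
Here $\sigma_1,\sigma_3$ are the Pauli matrices. A matrix function $A$ is called
\emph{symmetric} if $A(k)=\sigma_1\overline{A(\bar k)}\sigma_1$.

The Smirnoff class $\dot E^2=\dot E^2(\C\setminus\Gamma)$ consists of the analytic
functions whose $L^2$ norms stay bounded along some sequence of curves exhausting each
$D_j$. It contains the analytic functions that are $O((1+|k|)^{-1})$, and it is stable
under multiplication by bounded analytic functions. The symbol $\overset{\angle}{\lim}$
denotes a limit in all closed sectors that avoid the directions in which $\Gamma$ tends to
infinity. We write $\db=\frac12(\partial_\xi+i\partial_\eta)$ and
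$\cC\varphi(k)=\frac1{2\pi i}\int_\R\frac{\varphi(s)\,ds}{s-k}$; the same integral over
$\Gamma$ is $\cC^\Gamma$.

The following facts will be used.
\begin{enumerate}[(F1)]
\item (Plemelj--Privalov \cite{Musk}.) Let $\varphi\in L^p(\R)$, $1\le p<\infty$, be
H\"older continuous on $(a-2\epsilon,a+2\epsilon)$. Then $\cC\varphi$ extends continuously
to each closed half of the disk $|k-a|\le\epsilon$, with $\cC_+\varphi-\cC_-\varphi=\varphi$.
It is bounded there in terms of $\epsilon$ and the $L^p$ and H\"older norms of $\varphi$.
\item (Schwarz formula \cite[Ch.~11]{Duren}.) If $A$ is in the Hardy space $H^p(\C_+)$,
$1<p<\infty$, then $A=2\,\cC(\re A_+)$.
\item (\cite[\S4]{L18}.) The map $\cC^\Gamma\colon L^2(\Gamma)\to\dot E^2$ is a bijection
with inverse $n\mapsto n_+-n_-$, and $\cC^\Gamma_\pm$ are bounded on $L^2(\Gamma)$.
\item (\cite[\S\S12.2, 12.9]{DLMF}.) The parabolic cylinder function $\sD_a(y)$ is entire
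in $a$ and $y$, and real when both are real. As $y\to\infty$ with $\re y\ge0$, we have
$\sD_a(y)=y^ae^{-y^2/4}(1+O(y^{-2}))$, locally uniformly in $a$. Moreover, with Euler's
function $\Gamma(\cdot)$,
\begin{equation}\label{conn}
\sD_a(y)=e^{i\pi a}\sD_a(-y)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{i\pi(a+1)/2}\,\sD_{-a-1}(-iy).
\end{equation}
\end{enumerate}

\section{Main Result}

The two assumptions below are those of \cite{Fromm}.

\begin{assumption}\label{A1}
The functions $r_1\colon\R\to\C$ and $h\colon\bar D_2\to\C$ are continuous, and
$r=r_1+h$ on $(-\infty,\kappa_+]$. In addition:
\begin{enumerate}[(a)]
\item $h$ is analytic in $D_2$ and of class $C^6$ on $\bar D_1\cap\bar D_2$;
\item $r_1$ is of class $C^6$ on $(E_2,\infty)$;
\item $r$ is of class $C^3$ on $(-\infty,E_1)\cup(E_1,E_2)$ and $C^6$ on $(E_2,\kappa_+]$;
\item $|r|<1$ on $(-\infty,\kappa_+]\setminus[E_1,E_2]$;
\item $r(\kappa_+)=0$;
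\item for some constants $h_j$, as $k\to\infty$ in $\bar D_2$ and in $\R$ respectively,
\[
h(k)=\sum_{j=1}^4h_jk^{-j}+O(k^{-5}),\qquad r_1(k)=-\sum_{j=1}^4h_jk^{-j}+O(k^{-5}),
\]
and both expansions may be differentiated twice.
\end{enumerate}
\end{assumption}

\begin{assumption}[The branch cut]\label{A2}
For real $k$ near $E_j$ let $z_j=X_+(k)/|k-E_{3-j}|^{1/2}$, so that
$z_j^2=(-1)^j(k-E_j)$.
\begin{enumerate}[(a)]
\item $|r|=1$ on $[E_1,E_2]$.
\item On $[E_1,E_2]$, we have $r\in\{\pm i\}$ exactly at the two endpoints.
\item As $k\to E_j$, $r=i\sum_{l=0}^7q_{j,l}z_j^l+O((k-E_j)^4)$ with real $q_{j,l}$ and
$q_{j,1}\ne0$. This expansion may be differentiated three times.
\end{enumerate}
\end{assumption}

Choose $\arg r$ continuous on $[E_1,E_2]$ with $\arg r(E_2)\in(-\pi,\pi]$. Define a real
function $\varphi$ on $\R$ by
\[
\varphi=\frac{\ln(1-|r|^2)}{X}\ \text{ on }(-\infty,k_0)\setminus[E_1,E_2],\qquad
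\varphi=\frac{i\arg r}{X_+}\ \text{ on }(E_1,E_2),
\]
and $\varphi=0$ on $(k_0,\infty)$. Let
\[
D(k)=D(\zeta,k)=e^{X(k)\,\cC\varphi(k)},\qquad
D(\zeta,\infty)=e^{-\frac1{2\pi i}\int_\R\varphi\,ds},
\]
so that $|D(\zeta,\infty)|=1$. The asymptotic formulas involve the quantities
\begin{gather}
\nu=-\frac1{2\pi}\ln(1-|r(k_0)|^2),\qquad
\beta^X=\sqrt\nu\,e^{i(\frac{3\pi}4-\arg(-r(k_0))+\arg\Gamma(i\nu))},\nonumber\\
\psi=\sqrt{2g''(k_0)}=\frac{4\big(\frac{\alpha^2}2+(\frac{4\beta-\zeta}8)^2\big)^{1/4}}{\sqrt{X(k_0)}},
\qquad D_b=\lim_{k\downarrow k_0}(k-k_0)^{-i\nu}D(k),\label{psi}\\
\mu=\frac{t^{-i\nu}\beta^XD_b^2}{e^{2itg(k_0)}\psi^{1+2i\nu}},\qquad
\cE=e^{2i\beta x+i\omega t}\,e^{-\frac1{\pi i}\int_{k_0}^{\kappa_+}\frac{\ln(1-|r(s)|^2)}{X(s)}ds},
\qquad \Delta_0=\Delta(k_0),\nonumber
\end{gather}
where $\beta^X=0$ if $r(k_0)=0$. We shall see that $D_b$ exists and has modulus one.

\begin{theorem}[Fromm]\label{main}
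Let $(\alpha,\omega,c)$ satisfy \eqref{family}, let Assumptions \ref{A1} and \ref{A2} hold,
and let $0<c_0<4\beta-2\alpha$. There is a $T>0$ such that the following is true on
$S=\{(x,t):0\le x/t\le c_0,\ t\ge T\}$.
\begin{enumerate}[(a)]
\item There is exactly one $m=m(x,t,\cdot)$ with
\begin{equation}\label{RH}
m\in I+\dot E^2(\C\setminus\Gamma),\qquad m_+=m_-v\ \text{ a.e. on }\Gamma.
\end{equation}
\item The limit
\[
u(x,t)=-2iD(0,\infty)^2\,\ntlim\,k\,m_{12}(x,t,k)
\]
exists. It is $C^2$ in $x$ and $C^1$ in $t$, and it solves \eqref{nls}.
\item We have
\begin{equation}\label{uxlim}
u_x=\ntlim\big(-4D(0,\infty)^2k^2m_{12}+2iu\,k\,m_{22}\big).
\end{equation}
\item As $t\to\infty$, uniformly for $\zeta\in[0,c_0]$,
\[
u=\alpha\cE+\frac{u_a}{\sqrt t}+O\Big(\frac{\ln t}t\Big),\qquad
u_x=2i\alpha\beta\cE+\frac{u_b}{\sqrt t}+O\Big(\frac{\ln t}t\Big),
\]
where
\begin{align*}
u_a&=\frac{i\cE}{2\Delta_0^2}\Big[(\Delta_0^2+1)^2\mu+(\Delta_0^2-1)^2\bar\mu\Big],\\
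u_b&=\frac{\cE}{\Delta_0^2}\Big[\Big(k_0(\Delta_0^2+1)^2-\frac{2\alpha^2}{k_0-E_1}\Big)\mu
+\Big(k_0(\Delta_0^2-1)^2-\frac{2\alpha^2}{k_0-E_1}\Big)\bar\mu\Big].
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}[Two corrections]\label{corrections}
Apart from notation, this is the main theorem of \cite{Fromm} with two misprints removed.
First, in the printed version of \eqref{uxlim} the factor $-D(0,\infty)^2$ multiplies both
terms. That expression grows like $-2iku(1+D(0,\infty)^2)$ and in general has no limit.
Second, the closed form of $\psi$ is printed with $2\sqrt2$ in place of $4$, also in the
arXiv version of \cite{FLQ}. The definition of $\psi$ used in the proof in \cite{Fromm}
gives $\sqrt{2g''(k_0)}$, in agreement with \eqref{psi}.
\end{remark}

\begin{remark}[Boundary values]
For $x=0$ we have $k_0=\kappa_+$, so $\cE=e^{i\omega t}$, and $\mu=0$ by Assumption
\ref{A1}(e). Thus \eqref{bv} holds with errors $O(t^{-1}\ln t)$. This is the only use of
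Assumption \ref{A1}(e). The proof also needs only one derivative of the data, and does not
use the analyticity of $h$.
\end{remark}

Sections \ref{transf} and \ref{param} construct $M$ and $P$, Section \ref{asym} constructs
$F$, and Section \ref{proof} derives the theorem. The constants $C$ and the $O$-terms are
uniform in $\zeta\in[0,c_0]$ and $t\ge2$, except where $(x,t)$ is said to be fixed.

\section{Transformations of the Riemann--Hilbert problem}\label{transf}

\subsection{The phase}
The function $g$ satisfies $\overline{g(\bar k)}=g(k)$, and $g_++g_-=0$ on the cut.
Expanding $X$ at infinity shows that $tg-\theta$ is bounded in $k$ and tends to
$\beta x+\omega t/2$. Also $Xg'=(4k+\zeta)(k+\beta)-2\alpha^2$, and $k_0$ is the larger
zero of this quadratic. This gives $g'(k_0)=0$ and the value of $\psi$ in \eqref{psi}.

\begin{lemma}\label{glemma}
We have $E_2<k_0(c_0)\le k_0\le\kappa_+$, and the following hold.
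\begin{enumerate}[(a)]
\item In the two wedges $0<\eta\le|\xi-k_0|/4$, the function $\im g$ has the sign of
$\xi-k_0$, and $|\im g|\ge\eta|\xi-k_0|$.
\item $D_1=\{\eta>0,\ \xi>\gamma(\eta)\}$ for a smooth function $\gamma$ with
$\gamma(0)=\kappa_+$, $0\le\gamma\le\beta$ and $|\gamma'|\le2$. In $D_1$ we have
$\im g\ge2\eta(\xi-\gamma(\eta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in\C_+$ write $k+\beta=\alpha\cosh(a+ib)$ with $a>0$ and $0<b<\pi$. Then
$X=\alpha\sinh(a+ib)$ and $\ell:=|k-E_1|+|k-E_2|=2\alpha\cosh a$. Hence
$\re X=(\xi+\beta)\tanh a$ and $\eta=\tanh a\,\im X$. It follows that $\im X\ge\eta$ and
\[
\im g=(f(k)-4\beta+\zeta)\im X,\qquad f(k):=4(\xi+\beta)\Big(1-\frac{2\alpha^2}{\ell^2}\Big).
\]
Now $\ell\ge2\alpha$, $\ell\ge2|\xi+\beta|$, $|\nabla\ell|\le2$ and
$(\xi+\beta)\ell_\xi\ge0$. Therefore $f_\xi\ge2$ and $|f_\eta|\le4$.

On $[E_2,\infty)$ we have $f=4(k+\beta)-2\alpha^2/(k+\beta)$, which increases from
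$2\alpha$. The equation $f=4\beta-\zeta$ thus has one root there, and this root is $k_0$.
This proves the first claim. Part (a) follows because $f(k)-f(k_0)$ has the sign of
$\xi-k_0$ in the wedges, with modulus at least $2|\xi-k_0|-4\eta\ge|\xi-k_0|$.

Taking $\zeta=0$ shows that $D_1=\{\eta>0,\ f>4\beta\}$. Define $\gamma$ by
$f(\gamma(\eta)+i\eta)=4\beta$. Since $f$ lies between $2(\xi+\beta)$ and $4(\xi+\beta)$,
we get $0\le\gamma\le\beta$. The rest of (b) follows from the bounds on $f_\xi$ and
$f_\eta$.
\end{proof}

We fix $\epsilon\in(0,1)$ so small that $E_2+4\epsilon<k_0(c_0)$ and that the disks of
radius $\epsilon$ about $E_1$ and $E_2$ do not meet $\bar D_1$.

\subsection{Removal of the tails}
Choose a linear combination $\varrho$ of $(k+i)^{-1},\dots,(k+i)^{-4}$ with
$\varrho=\sum h_jk^{-j}+O(k^{-5})$. Multiply $m$ from the right by the symmetric matrix
that equals $\mat10{-\varrho e^{2i\theta}}1$ in $D_1$ and $I$ in $D_2$. This replaces
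$(r_1,h)$ by $(r_1+\varrho,h-\varrho)$ in \eqref{v} and leaves $r$ unchanged.

On $\bar D_1$ we have $\xi\ge0$, so $|e^{2i\theta}|=e^{-2\eta(x+4t\xi)}\le1$. Hence the
multiplier and its inverse are $I+O((1+|k|)^{-1})$, and the two RH problems are equivalent.
In nontangential sectors the multiplier tends to $I$ faster than any power of $k$, so the
limits in Theorem \ref{main} are unaffected. We may therefore assume from now on that
\begin{equation}\label{decay}
r,\ r_1,\ h\ \text{ and their first derivatives are }O(k^{-5})\text{ as }k\to\infty.
\end{equation}

\subsection{The function $r_2$}
Let $r_2=\bar r/(1-|r|^2)$ on $(-\infty,\kappa_+]\setminus[E_1,E_2]$, and let
$r_2=-1/(r+\bar r)$ on the cut.

\begin{lemma}\label{plemma}
\begin{enumerate}[(a)]
\item Near $E_j$ we have $r=r(E_j)e^{-\lambda X_+}$, where $\lambda$ is Lipschitz and is
real on the cut. The values $\lambda_j=\lambda(E_j)$ satisfy $\lambda_1<0<\lambda_2$.
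\item The function $p=X_+r_2$ is Lipschitz on $(-\infty,\kappa_+]$, with
$p,p'=O(k^{-4})$ at infinity and $p(E_j)=\overline{r(E_j)}/(2\lambda_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Assumption \ref{A2}(c), $\ln(r/r(E_j))=a_1z_j+a_2z_j^2+\mathsf e$ with $a_1\ne0$ and
$a_2$ real, $\mathsf e=O(z_j^3)$ and $d\mathsf e/dk=O(z_j)$. On the cut both $z_j$ and the
left-hand side are imaginary, which forces $a_2=0$. As $\mathsf e/z_j$ has a bounded
derivative, $\lambda=-(a_1+\mathsf e/z_j)|k-E_{3-j}|^{-1/2}$ is Lipschitz. It is real on the
cut, and $\lambda_j\neq0$. Off the cut, $|r|<1$ gives $\lambda_jX>0$, which fixes the signs.

For (b), only the points $E_j$ need attention. The function
\[
\Lambda=\frac{\sinh(X_+\re\lambda)}{\lambda_jX_+}
\]
depends smoothly on $\re\lambda$ and $X^2$. So it is Lipschitz, with $\Lambda(E_j)=1$.
Off the cut,
\begin{equation}\label{modr}
1-|r|^2=2\lambda_jX\Lambda\,e^{-X\re\lambda},
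\end{equation}
and on the cut $r+\bar r=-2r(E_j)\lambda_jX_+\Lambda$, because $r(E_j)=\pm i$. On both sides
of $E_j$ we thus obtain
\[
p=\frac{\overline{r(E_j)}}{2\lambda_j\Lambda}\,e^{iX_+\im\lambda}.
\]
Finally, $X_+\im\lambda$ is Lipschitz, since $\im\lambda$ is Lipschitz and vanishes at $E_j$.
\end{proof}

\subsection{The function $D$}

\begin{lemma}\label{Dlemma}
The function $D$ is analytic off $(-\infty,k_0]$, has continuous boundary values except at
$E_1,E_2,k_0$, and satisfies $D(k)\overline{D(\bar k)}=1$. On the cut $D_+D_-=r$, and on the
rest of $(-\infty,k_0)$ we have $D_+=(1-|r|^2)D_-$. For $k\in\C_+$:
\begin{enumerate}[(a)]
\item $D^2=-2i|\lambda_j|\,r(E_j)\,X\,(1+O(X))$ as $k\to E_j$;
\item $D=D_b\,(k-k_0)^{i\nu}\big(1+O(|k-k_0|(1+|\ln\eta|))\big)$ for $|k-k_0|\le\epsilon$,
and $|D_b|=1$;
\item $D^{\pm1}$ are uniformly bounded outside any fixed neighbourhood of $\{E_1,E_2\}$,
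and $D\to D(\zeta,\infty)$ as $\eta\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density $\varphi$ is real, belongs to $L^1\cap L^{3/2}$, and is locally Lipschitz away
from $E_1,E_2,k_0$. So the opening statements follow from (F1).

(a) Since $\im X>0$ in $\C_+$, the function $L=\ln(-2i|\lambda_j|X)+i\arg r(E_j)$ is analytic
there. We have $|X(\xi+i\eta)|\ge|X_+(\xi)|$, and $(1+|\ln s|)/s$ decreases in $s$. Hence
$L/X\in H^{3/2}(\C_+)$, and (F2) gives
\[
2\ln D-L=2X\,\cC\big(\varphi-\re(L/X)_+\big).
\]
By Lemma \ref{plemma}(a) and \eqref{modr}, the density on the right is, near $E_j$,
\[
-\lambda\ \text{ on the cut},\qquad -\re\lambda+\frac{\ln\Lambda}X\ \text{ off the cut}.
\]
As $\ln\Lambda$ is Lipschitz and vanishes at $E_j$, this density is H\"older continuous of
order $1/2$ across $E_j$. By (F1), $2\ln D-L=O(X)$.

(b) Subtract from $\varphi$ the constant $\varphi(k_0-)=-2\pi\nu/X(k_0)$ on
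$(k_0-2\epsilon,k_0)$. The result $\varphi_1$ is Lipschitz on $(k_0-2\epsilon,\infty)$,
vanishes at $k_0$, and satisfies
\[
\ln D=i\nu\frac{X(k)}{X(k_0)}\ln\frac{k-k_0}{k-k_0+2\epsilon}+X\,\cC\varphi_1 .
\]
By (F1), $\ln D-i\nu\ln(k-k_0)$ is continuous and uniformly bounded on the closed upper
half-disk. So $D_b$ exists, and $|D_b|=1$ because $|D|=1$ on $(k_0,\infty)$. Furthermore,
\[
\cC\varphi_1(k)-\cC\varphi_1(k_0)=(k-k_0)\,\cC\Big[\frac{\varphi_1}{s-k_0}\Big](k).
\]
The last density is integrable, and bounded near $k_0$, so its Cauchy integral is
$O(1+|\ln\eta|)$. This proves (b).

(c) On bounded sets use (F1) and the proof of (b). For large $k$ apply (F1) to
$k\,\cC\varphi=\cC[s\varphi]-\frac1{2\pi i}\int\varphi$. The function $s\varphi$ is
integrable, and by \eqref{decay} it is bounded and Lipschitz near infinity.
\end{proof}

\section{Parametrices}\label{param}

\subsection{Global parametrix}
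Let
\[
N=\frac12\mat{\Delta+\Delta^{-1}}{-i(\Delta-\Delta^{-1})}{i(\Delta-\Delta^{-1})}{\Delta+\Delta^{-1}},
\qquad B=ND^{\sigma_3}e^{-itg\sigma_3}.
\]
Both matrices are symmetric and have determinant one. On the cut $\Delta_+=i\Delta_-$, so
$N_+=N_-\mat01{-1}0$. By Lemma \ref{Dlemma},
\begin{equation}\label{Bjump}
B_-^{-1}B_+=\begin{cases}
I&\text{on }(k_0,\infty),\\
(1-|r|^2)^{\sigma_3}&\text{on }(-\infty,k_0)\setminus[E_1,E_2],\\
\mat0{\bar r}{-r}0&\text{on the cut}.
\end{cases}
\end{equation}
Near $E_j$ in $\C_+$ we have $|N|\le C|X|^{-1/2}$, while $|D|$ is comparable to $|X|^{1/2}$.
Therefore
\begin{equation}\label{ND}
|N|\,|D|\le C\quad\text{in }\C_+ .
\end{equation}

Next we extend the data. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on
$[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. In $\C_+$ let $\chi_L$ and $\chi_R$ be equal
to $\chi(\eta/|\xi-k_0|)$ for $\xi<k_0$ and for $\xi>k_0$, respectively, and zero otherwise.
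Put
\begin{gather*}
\tilde h(k)=h(\gamma(\eta)+i\eta)\,e^{\gamma(\eta)-\xi}\ \text{ in }D_1,\qquad
\tilde h=0\ \text{ in }D_2,\\
\rho=r\ \text{ on }[k_0(c_0),\kappa_+],\qquad
\rho=r_1+\tilde h_+\ \text{ on }(\kappa_+,\infty).
\end{gather*}
The function $\rho$ is continuous at $\kappa_+$ because $r=r_1+h$ there, and so it is
Lipschitz. By \eqref{decay}, $\rho$, $\rho'$, $\tilde h$ and $\nabla\tilde h$ are
$O((1+|k|)^{-5})$. Define a symmetric matrix $K$ by
\[
K=\mat1R{-G}1,\qquad R=\chi_L\,\frac{p(\xi)}{X(k)},\qquad G=\chi_R\,\rho(\xi)-\tilde h,
\qquad k\in\C_+\setminus\Gamma.
\]
By Lemma \ref{glemma}, $\im g<0$ on the support of $R$, and $\im g\ge0$ on the support of
$G$. So $K$ is locally triangular, $\det K=1$ and $(\db K)K^{-1}=\db K$. Our global
parametrix and its $\db$ coefficient are
\[
M=BKe^{i\theta\sigma_3},\qquad W=B(\db K)B^{-1}.
\]

\begin{lemma}\label{Mlemma}
Fix $(x,t)$. The matrix $M$ is bounded and symmetric. Off $\Gamma$ it is locally Lipschitz
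and satisfies $\db M=WM$. On $\Gamma\setminus\{E_1,E_2,k_0,\kappa_+\}$ it has continuous
boundary values, and $M_+=M_-v$.
\end{lemma}

\begin{proof}
Only the jump and the boundedness need proof. We must show that
$K_-^{-1}B_-^{-1}B_+K_+$ is the right-hand side of \eqref{v}.

On $(k_0,\infty)$ we have $R=0$, and the product is
$\mat1{\bar G_+}01\mat10{-G_+}1=v_0(G_+)$. Here $G_+=r$ to the left of $\kappa_+$ and
$G_+=r_1$ to the right of it. On $(-\infty,k_0)$ we have $G=0$ and $R_+=r_2$, and the
product is
\[
\mat10{-\bar r_2}1B_-^{-1}B_+\mat1{r_2}01=v_0(r)
\]
by \eqref{Bjump}. On the cut this uses $-rr_2-\bar r\bar r_2=1$. Across
$\bar D_1\cap\bar D_2$ we have $R=0$ and $G_+-G_-=h$, as required. The remaining arc follows
by symmetry.

For the boundedness, write
\[
M=ND^{\sigma_3}\mat1{Re^{-2itg}}{-Ge^{2itg}}1e^{i(\theta-tg)\sigma_3},\qquad k\in\C_+ .
\]
Away from $E_1$ and $E_2$ every factor is bounded. Near $E_j$ we have $G=0$ and $\chi_L=1$.
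Omit the last factor, which is bounded. The first column is then bounded by \eqref{ND},
and the second column is $D^{-1}N\binom{D^2Re^{-2itg}}1$. Since $g=O(X)$ and
$p(\xi)-p(E_j)=O(X^2)$, Lemmas \ref{plemma}(b) and \ref{Dlemma}(a) give
\[
D^2Re^{-2itg}=\mp i+O(X),
\]
with the upper sign at $E_2$ and the lower sign at $E_1$. But
$N\binom{\mp i}1=\Delta^{\pm1}\binom{\mp i}1$, which is $O(|X|^{1/2})$ at the point in
question. Hence the second column is bounded as well.
\end{proof}

\subsection{Model problem on the line}
Let $q=r(k_0)$, which stays in a compact subset of the unit disk. With $y=e^{i\pi/4}z$,
define a symmetric matrix $\Psi$ by
\[
\Psi(z)=\mat{\sD_{i\nu}(-y)}{-e^{-i\pi/4}\beta^X\sD_{-i\nu-1}(-iy)}
{e^{i\pi/4}\overline{\beta^X}\,\sD_{i\nu-1}(-y)}{\sD_{-i\nu}(-iy)}
\mat{e^{-3\pi\nu/4}}00{e^{\pi\nu/4}},\quad z\in\C_+ .
\]
The following lemma is classical \cite{Its,DZ93}. We verify it in order to fix the constants.

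\begin{lemma}\label{model}
We have $\Psi_+=\Psi_-v_0(q)$ on $\R$, and $\det\Psi=1$. The matrix
$\Phi=\Psi e^{iz^2\sigma_3/4}z^{-i\nu\sigma_3}$ is uniformly bounded, and
\[
\Phi=I-\frac1z\mat0{\beta^X}{\overline{\beta^X}}0+O(z^{-2}),\qquad
z\to\infty,\quad\arg z=\frac{3\pi}4.
\]
\end{lemma}

\begin{proof}
If $q=0$, then $\Phi=I$. Let $q\neq0$. In terms of columns, the jump relation consists of
$[\Psi_-]_1=[\Psi_+]_1+q[\Psi_+]_2$ and its reflection. For real $z$,
\[
[\Psi_-]_1=e^{\pi\nu/4}\binom{\sD_{i\nu}(y)}{-e^{i\pi/4}\overline{\beta^X}\,\sD_{i\nu-1}(y)}.
\]
Since $|\Gamma(i\nu)|^2=\pi/(\nu\sinh\pi\nu)$, the definition of $\beta^X$ gives
$\sqrt{2\pi}\,e^{-\pi\nu/2}/\Gamma(-i\nu)=e^{i\pi/4}q\beta^X$. With this and
$|\beta^X|^2=\nu$, the two rows of the column relation are \eqref{conn} for $a=i\nu$ and
$a=i\nu-1$.

For $-1\le\re a\le0$, the function $e^{y^2/4}\sD_a(y)$ is bounded in $\re y\ge0$ by (F4).
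By \eqref{conn} it is also bounded for $\frac\pi2\le\arg y\le\frac{3\pi}4$, and by
conjugation in the mirror sector. So $\Phi$ is bounded. The expansion follows from (F4).
Finally, $\det\Psi$ is entire and bounded, and tends to $1$ along a ray.
\end{proof}

\subsection{Parametrix for $k_0$}
We now freeze the coefficients of $B$ and $K$ at $k_0$. Let $z=\sqrt t\,\psi\,(k-k_0)$ and
$g^0(k)=g(k_0)+\frac14\psi^2(k-k_0)^2$, and put
\begin{gather*}
Y=N(k_0)\big(D_b(\sqrt t\,\psi)^{-i\nu}e^{-itg(k_0)}\big)^{\sigma_3},\\
B^0=N(k_0)\big(D_b(k-k_0)^{i\nu}e^{-itg^0}\big)^{\sigma_3}=Yz^{i\nu\sigma_3}e^{-iz^2\sigma_3/4}.
\end{gather*}
The matrices $Y$ and $B^0$ are symmetric, and $Y^{\pm1}$ are uniformly bounded. Let $K^0$ be
the symmetric matrix equal to $\mat1{\chi_Lr_2(k_0)}{-\chi_Rr(k_0)}1$ in $\C_+$. Define
\[
P=Y\Psi(z)(B^0K^0)^{-1},\qquad W^0=B^0(\db K^0)(B^0)^{-1}.
\]

\begin{lemma}\label{Plemma}
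The matrix $P$ is symmetric and continuous in $\C\setminus\{k_0\}$, and $P^{\pm1}$ are
uniformly bounded. Off $\R$ it is smooth and $\db P=-PW^0$. As $k\to\infty$ on the ray
$\mathcal R=\{\arg(k-k_0)=3\pi/4\}$,
\begin{equation}\label{Pexp}
P=I+\frac Q{\sqrt t\,(k-k_0)}+O\Big(\frac1{tk^2}\Big),\qquad
Q=-N(k_0)\mat0\mu{\bar\mu}0N(k_0)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(B^0_-)^{-1}B^0_+=(1-|q|^2)^{\sigma_3}$ to the left of $k_0$, and no jump to the
right. So the computation in Lemma \ref{Mlemma} shows that $B^0K^0$ has the jump $v_0(q)$ on
$\R$, as does $\Psi$. Hence $P$ has no jump. Since $\Psi$ and $B^0$ are analytic off $\R$,
the $\db$ equation follows. Next,
\[
P=Y\Phi Y^{-1}\cdot B^0(K^0)^{-1}(B^0)^{-1}.
\]
The second factor is uniformly bounded, because $\im g^0$ has the sign of $\xi-k_0$ in
$\C_+$. It equals $I$ on $\mathcal R$. The remaining claims follow from Lemma \ref{model}.
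\end{proof}

\section{Asymptotic Analysis}\label{asym}

By Lemmas \ref{Mlemma} and \ref{Plemma}, the product $PM$ has the jump $v$, and off $\Gamma$
\begin{equation}\label{V}
\db(PM)=V\,PM,\qquad V:=P(W-W^0)P^{-1}.
\end{equation}
The next lemma shows that $V$ is small. Norms are taken with respect to area measure $dA$.

\begin{lemma}\label{Wlemma}
We have $\|V\|_{L^3}\le C$ and $\|(1+|k|)V\|_{L^1}\le Ct^{-1}\ln t$.
\end{lemma}

\begin{proof}
It suffices to estimate $W-W^0$ in $\C_+$, where
\[
W=N\mat0{D^2e^{-2itg}\,\db R}{-D^{-2}e^{2itg}\,\db G}0N^{-1}.
\]
By \eqref{ND}, $|N||N^{-1}||D|^2\le C$. The same bound holds with $D^{-2}$ on the support of
$G$, which stays away from $E_1$ and $E_2$. Write $W=W_1+W_2$, where $W_2$ contains the terms
in which $\db$ falls on $\chi_L$ or $\chi_R$.

\emph{The part $W_1$.} It has three terms, which come from $\chi_Lp'(\xi)/(2X)$,
$\chi_R\rho'(\xi)/2$ and $\db\tilde h$. By Lemmas \ref{glemma} and \ref{plemma}, each is
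bounded on its support by
\[
C(1+|k|)^{-4}\,|X(k)|^{-1}e^{-2t\sigma\eta},
\]
where $\sigma=|\xi-k_0|$ for the first two and $\sigma=\xi-\gamma(\eta)$ for the third.
Since $|X|^{-3}$ is locally integrable, the $L^3$ bound follows.

Within distance $\epsilon$ of $E_j$ only the first term is present. There
$\sigma\ge\epsilon$ and $|X|^{-1}\le C|\xi-E_j|^{-1/2}$, so this region contributes $O(1/t)$
to the weighted $L^1$ norm. The rest contributes at most a constant times
\[
\int_0^\infty\!\!\int_0^\infty\frac{e^{-2t\sigma\eta}\,d\eta\,d\sigma}{(1+\sigma+\eta)^4}
\le2\int_0^\infty\frac{\min(\sigma,1/(t\sigma))}{(1+\sigma)^4}\,d\sigma\le C\,\frac{\ln t}t ,
\]
where we used the symmetry of the integrand to restrict to $\eta\le\sigma$.

\emph{The part $W_2-W^0$.} Put $d=|k-k_0|$. Both matrices are supported in the sectors
$\frac18\le\eta/|\xi-k_0|\le\frac14$, which stay away from $E_1$ and $E_2$. In these sectors
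$|\db\chi_{L}|+|\db\chi_R|\le C/d$. Moreover, $\im g$ and $\im g^0$ have the sign of
$\xi-k_0$ and modulus at least $d^2/C$. For $d\ge\epsilon$, both matrices are therefore
$O(e^{-td^2/C})$.

For $d<\epsilon$, we pass from $W_2$ to $W^0$ by three replacements.
\begin{itemize}
\item $N$, $p(\xi)/X$ and $\rho(\xi)$ are replaced by their values at $k_0$. The error is
$O(d)$.
\item $D$ is replaced by $D_b(k-k_0)^{i\nu}$. The error is $O(d(1+|\ln d|))$ by Lemma
\ref{Dlemma}(b), since $\eta$ is comparable to $d$.
\item $e^{\pm2itg}$ is replaced by $e^{\pm2itg^0}$, with the sign of $\xi-k_0$. Since
$g-g^0=O(d^3)$, the error is $O(td^3e^{-td^2/C})=O(d\,e^{-td^2/(2C)})$.
\end{itemize}
In each case the factor $d$ cancels the factor $1/d$ from the cutoff. Thus, for all $d>0$,
\[
|W_2-W^0|\le C(1+|\ln d|)\,e^{-td^2/C}.
\]
Both bounds follow by integration in polar coordinates.
\end{proof}

Consider the equation
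\begin{equation}\label{F}
F(k)=I+\frac1\pi\int_\C\frac{F(s)V(s)}{s-k}\,dA(s).
\end{equation}
Split the integral at $|s-k|=t^{-1/2}$, and use H\"older's inequality on the inner part.
This shows that the integral operator acts on bounded continuous functions with norm at most
\[
C\big(t^{-1/6}\|V\|_{L^3}+t^{1/2}\|V\|_{L^1}\big)\le Ct^{-1/6}.
\]
Choose $T\ge2$ so that this is at most $1/2$ for $t\ge T$. For $(x,t)\in S$, equation
\eqref{F} then has a unique bounded continuous solution, and $|F|\le C$. It satisfies
$\db F=-FV$ in the sense of distributions. It is symmetric because $V$ is.

\subsection{Asymptotics of $FP$}
The support of $V$ lies in the union of the half-plane $\xi\ge0$ and the double wedge
$|\eta|\le|\xi-k_0|/4$. So $|s-k|\ge|k|/C$ for $s$ in this support and large
$k\in\mathcal R$. Insert $\frac1{s-k}=-\frac1k+\frac s{k(s-k)}$ in \eqref{F}. By Lemma
\ref{Wlemma},
\[
F=I+\frac{F_1}k+O\Big(\frac{\ln t}{tk^2}\Big),\qquad
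F_1=-\frac1\pi\int_\C FV\,dA=O\Big(\frac{\ln t}t\Big).
\]
Together with \eqref{Pexp} this gives, for $k\in\mathcal R$ with $|k|\ge C\sqrt t$,
\begin{equation}\label{H}
FP=I+\frac{H_1}k+\frac{H_2(k)}{k^2},\qquad
H_j=\frac{k_0^{j-1}Q}{\sqrt t}+O\Big(\frac{\ln t}t\Big),\quad j=1,2,
\end{equation}
where $H_1$ does not depend on $k$.

\section{Proof of the Main Result}\label{proof}

\subsection{The solution of the RH problem}
Fix $(x,t)\in S$ and set
\begin{equation}\label{m}
m=\big(e^{i(\beta x+\omega t/2)}D(\zeta,\infty)^{-1}\big)^{\sigma_3}\,FPM .
\end{equation}
Off $\Gamma$ the matrix $PM$ is locally Lipschitz, so the product rule applies to $F\cdot PM$
in the sense of distributions. By \eqref{V} it gives $\db m=0$. Hence $m$ is analytic off
$\Gamma$, by Weyl's lemma. It is bounded and symmetric. Except at finitely many points of
$\Gamma$, it has continuous boundary values with $m_+=m_-v$.

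Far out on $\mathcal R$ we have $K=I$, so that
\begin{equation}\label{Mray}
M=ND^{\sigma_3}e^{i(\theta-tg)\sigma_3}.
\end{equation}
Therefore $m\to I$ along $\mathcal R$. The function $\det m$ is bounded and has no jump, so
it equals $1$, and $m^{-1}$ is bounded.

Let $w=v-I$ and $J=m_+-m_-=m_-w$. By \eqref{decay}, $J=O((1+|k|)^{-5})$. For a point
$a\notin\Gamma$, the function $(m(k)-m(a))/(k-a)$ is analytic off $\Gamma$ and
$O((1+|k|)^{-1})$. By (F3) it equals $\cC^\Gamma[J/(s-a)]$, which says that
$m-\cC^\Gamma J$ is constant. Letting $k\to\infty$ along $\mathcal R$, we find
\begin{equation}\label{mCJ}
m=I+\cC^\Gamma J .
\end{equation}
So $m$ solves \eqref{RH}.

Now let $e\in L^2(\Gamma)$, and consider the problem
\begin{equation}\label{inhom}
n\in\dot E^2,\qquad n_+=n_-v+ew .
\end{equation}
It says that $nm^{-1}\in\dot E^2$ has the additive jump $ewm_+^{-1}$. By (F3) it has exactly
one solution. The case $e=0$ gives uniqueness in \eqref{RH}, and part (a) is proved.

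We record a standard consequence (cf.\ \cite{DZ03}). Let $\cC_w\phi=\cC^\Gamma_-(\phi w)$.
The substitutions $n=\cC^\Gamma(\phi w)$ and $\phi=n_-+e$ identify \eqref{inhom} with the
equation $(1-\cC_w)\phi=e$. Hence $1-\cC_w$ is invertible on $L^2(\Gamma)$, and by
\eqref{mCJ}
\begin{equation}\label{BC}
m_--I=(1-\cC_w)^{-1}\cC^\Gamma_-w .
\end{equation}

\subsection{Dressing type arguments}
By \eqref{mCJ}, in nontangential sectors,
\begin{equation}\label{mexp}
m=I+\frac{m_1}k+\frac{m_2}{k^2}+O(k^{-3}),\qquad
m_j=-\frac1{2\pi i}\int_\Gamma s^{j-1}J\,ds .
\end{equation}
By symmetry we may write $m_1=\mat ab{\bar b}{\bar a}$. In particular the limit defining $u$
exists, and $u=-2iD(0,\infty)^2b$.

For $x,t\ge0$ the exponentials in $v$ have modulus at most one on $\Gamma$. By
\eqref{decay}, $w$, $w_x$, $w_{xx}$ and $w_t$ are thus uniformly $O((1+|k|)^{-3})$. It follows
that $w$ is $C^2$ in $x$ and $C^1$ in $t$ with respect to the norm
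$\sup_\Gamma(1+|k|)^{5/2}|w|$. By \eqref{BC}, $m_--I$ has the same regularity on $S$ as a
function with values in $L^2(\Gamma)$. So does $(1+|k|)J$, with values in $L^1\cap L^2$.
Hence so do $m_1$, $m_2$ and $u$.

Let $U=i[\sigma_3,m_1]$, and consider
\[
n_1=m_x+ik[\sigma_3,m]-Um,\qquad n_2=m_t-2km_x+2(m_1)_x\,m .
\]
Using \eqref{mCJ} and $k(m-I)=m_1+\cC^\Gamma[sJ]$, we see that $n_1$ and $n_2$ are the
Cauchy integrals of
\[
J_x+is[\sigma_3,J]-UJ\qquad\text{and}\qquad J_t-2sJ_x+2(m_1)_xJ .
\]
Both densities lie in $L^1\cap L^2$, so $n_1,n_2\in\dot E^2$. Since $v_x=-ik[\sigma_3,v]$ and
$v_t=2kv_x$, both $n_j$ satisfy $n_+=n_-v$. By the uniqueness in \eqref{inhom} they vanish,
and so do the two densities. Integrating the densities over $\Gamma$ gives
\[
(m_1)_x+i[\sigma_3,m_2]=Um_1,\qquad (m_1)_t=2(m_2)_x-2(m_1)_x\,m_1 .
\]
The top row of the first equation reads
\begin{equation}\label{m2}
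a_x=2i|b|^2,\qquad (m_2)_{12}=\bar ab+\tfrac i2b_x .
\end{equation}
The $(1,2)$ entry of the second then becomes
\[
b_t=ib_{xx}+2(\bar a_x-a_x)b=ib_{xx}-8i|b|^2b .
\]
As $|u|=2|b|$, this is \eqref{nls}, and part (b) is proved. Inserting \eqref{mexp} and
\eqref{m2} in the right-hand side of \eqref{uxlim} gives $-2iD(0,\infty)^2b_x=u_x$. This is
part (c).

\subsection{Asymptotics of $u$ and $u_x$}
Both $u$ and $u_x$ appear in the quotient $m_{12}/m_{22}$. Indeed, for fixed $(x,t)$,
\eqref{mexp} and \eqref{m2} give
\begin{equation}\label{ratio1}
D(0,\infty)^2\,\frac{m_{12}}{m_{22}}=\frac{iu}{2k}-\frac{u_x}{4k^2}+O(k^{-3}),
\qquad k\in\mathcal R .
\end{equation}
The diagonal factors in \eqref{Mray} cancel in this quotient. Also
$\cE=e^{2i\beta x+i\omega t}D(0,\infty)^2D(\zeta,\infty)^{-2}$. By \eqref{m}, the left-hand
side of \eqref{ratio1} is therefore $\cE\,(FPN)_{12}/(FPN)_{22}$. Now
\[
\frac{N_{12}}{N_{22}}=\frac{i\alpha}{k+\beta+X}=\frac{i\alpha}{2k}-\frac{i\alpha\beta}{2k^2}+O(k^{-3}).
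\]
With \eqref{H}, and writing $H_{j,lm}$ for the entries of $H_j$, we get
\begin{multline*}
\frac{(FPN)_{12}}{(FPN)_{22}}=\frac1k\Big(\frac{i\alpha}2+H_{1,12}\Big)\\
+\frac1{k^2}\Big(-\frac{i\alpha\beta}2+\frac{i\alpha}2(H_{1,11}-H_{1,22})
+H_{2,12}(k)-H_{1,12}H_{1,22}\Big)+O(k^{-3}).
\end{multline*}
Compare this with \eqref{ratio1} as $k\to\infty$, and use \eqref{H} and $Q_{22}=-Q_{11}$.
The result is
\begin{align*}
u&=\cE\Big(\alpha-\frac{2iQ_{12}}{\sqrt t}\Big)+O\Big(\frac{\ln t}t\Big),\\
u_x&=\cE\Big(2i\alpha\beta-\frac{4i\alpha Q_{11}+4k_0Q_{12}}{\sqrt t}\Big)+O\Big(\frac{\ln t}t\Big),
\end{align*}
uniformly in $\zeta\in[0,c_0]$. Multiplying out the matrices in \eqref{Pexp} gives
\[
Q_{11}=\frac{i(\Delta_0^4-1)(\mu+\bar\mu)}{4\Delta_0^2},\qquad
Q_{12}=-\frac{(\Delta_0^2+1)^2\mu+(\Delta_0^2-1)^2\bar\mu}{4\Delta_0^2}.
\]
Since $\Delta_0^4-1=-2\alpha/(k_0-E_1)$, these are the formulas of part (d). Theorem
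\ref{main} is proved. \qed

\end{document}
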